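# A Short Proof of the Bias and Variance Bounds for Wavelet Estimators of the Expected Conditional Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** McGrath and Mukherjee determined the worst-case bias, and bounded the variance, of four wavelet-based estimators of the expected conditional covariance under double, single and no sample splitting. We prove all five of their main theorems by one short argument. Each estimator is a signed sum of a sample mean and averages of products of at most two projection kernels. The means of these averages can be written down exactly. Their variances follow from the Efron–Stein inequality and one elementary bound on a kernel sum, with no enumeration of coinciding indices. The argument also removes the growth restrictions on the resolutions and gives a variance lower bound for cross-fitting that had been left open.

**Keywords:** doubly robust functional, sample splitting, wavelet projection, Efron–Stein inequality.

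## 1. Introduction

Let $O=(X,A,Y)\sim\mathbb P$, where $X\in[0,1]^d$ and $A,Y$ are real-valued. The expected conditional covariance

$$\psi(\mathbb P)=\mathbb E[\operatorname{Cov}(A,Y\mid X)]$$

is a basic example of a doubly robust functional. Its usual estimators require estimates of $p(x)=\mathbb E[A\mid X=x]$ and $b(x)=\mathbb E[Y\mid X=x]$. Their accuracy depends on how these nuisance estimates are tuned and on which observations are used to fit them [10, 8].

McGrath and Mukherjee [9] described this dependence for wavelet projection estimators over Hölder balls. Their Theorems 1–5 cover three plug-in estimators and a first-order estimator, and their rules for undersmoothing and oversmoothing are deduced from these theorems. The proofs treat the estimators and splitting schemes in turn, over five appendices and with six technical lemmas. Much of the work consists of sorting sums over as many as six indices according to which indices coincide.

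We give a common proof that avoids this sorting. Our contributions are as follows.

1. We obtain every variance upper bound from one inequality. Summing out an index that occurs in a single kernel of resolution $k$ costs a factor of order $1+k/n$. The cost is of order $1$ if that index lies in a subsample not otherwise in use.
2. We obtain both directions of every bias bound from two exact formulas for means. These hold for all resolutions, so the condition $k_1,k_2\ll n$ in Theorem 4 of [9] is not needed.
3. We obtain the variance lower bounds from Bessel's inequality, without the condition $k_1,k_2\gg n$. The same calculation settles the point about cross-fitting left open in Remark 4 of [9].

Section 2 defines the model and the estimators. Section 3 states the results and relates them to earlier work, and Section 4 discusses their scope. Appendix A collects standard facts about wavelets, Appendix B contains the proof, and Appendix C gives extensions. No result of [9] is used.

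### 1.1. Notation

Integrals are over $[0,1]^d$, and $\langle\cdot,\cdot\rangle$ is the Lebesgue inner product. The constants in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on the model and the wavelet basis. For resolutions $k_1,k_2$ and subsample size $n\ge3$, put

$$k_{\min}=k_1\wedge k_2,\qquad k_{\max}=k_1\vee k_2,\qquad \lambda=\frac{k_{\min}}n,\qquad \Lambda=\frac{k_{\max}}n .$$

## 2. Setup

### 2.1. Background and model

We work in the model of [9]. Let $H(t,M)$ be the Hölder ball of smoothness $t$ and radius $M$, with norm $\|\cdot\|_{(t)}$ defined in Appendix A. The class $\mathcal P$ consists of the laws under which

$$X\sim\mathrm{Uniform}([0,1]^d),\qquad A,Y\in[C_1,C_2],\qquad p\in H(\alpha,M),\qquad b\in H(\beta,M).$$

Write $s=(\alpha+\beta)/d$.

The lower bounds require a nondegenerate model; they fail, for example, if $C_1=C_2$. For these bounds only, we assume that

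$$\text{some constant } c_0\in(C_1,C_2)\text{ satisfies }\|c_0\|_{(\alpha)}<M\text{ and }\|c_0\|_{(\beta)}<M. \tag{1}$$

This is automatic when $C_1<C_2$ and $0\in[C_1,C_2]$. The lower bounds in [9] use nonzero regression functions with integral zero, so they implicitly impose the stronger condition $C_1<0<C_2$.

### 2.2. Estimation strategies

#### 2.2.1. Sample splitting

The observations $O_i=(X_i,A_i,Y_i)$ are i.i.d. and are divided into disjoint folds of size $n$. We fit $p$ on a fold $D_p$, fit $b$ on a fold $D_b$, and evaluate the fits on a fold $D_e$. The three schemes are:

- *double* sample splitting, where $D_p,D_b,D_e$ are distinct;
- *single* sample splitting, where $D_p=D_b\ne D_e$;
- *no* sample splitting, where $D_p=D_b=D_e$.

#### 2.2.2. Estimators of nuisance functions

Let $\Pi_k$ be the orthogonal projection onto the wavelet space $V_k$ of dimension $k$, and let $K_k$ be its kernel. Set

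$$\hat p(x)=\frac1n\sum_{i\in D_p}A_iK_{k_1}(X_i,x),\qquad \hat b(x)=\frac1n\sum_{j\in D_b}Y_jK_{k_2}(X_j,x).$$

#### 2.2.3. Estimators of $\psi(\mathbb P)$

Let $S$ be the mean of $A_iY_i$ over one fold. The integral, Monte Carlo, Newey–Robins and first-order estimators are

$$\begin{aligned}
\hat\psi^{\rm INT}&=S-\int\hat p\,\hat b, &
\hat\psi^{\rm MC}&=S-\frac1n\sum_{q\in D_e}\hat p(X_q)\hat b(X_q),\\
\hat\psi^{\rm NR}&=\frac1n\sum_{q\in D_e}A_q\{Y_q-\hat b(X_q)\}, &
\hat\psi^{\rm IF}&=\frac1n\sum_{q\in D_e}\{A_q-\hat p(X_q)\}\{Y_q-\hat b(X_q)\}.
\end{aligned}$$

The fold used for $S$ is arbitrary, so all the conventions of [9] are covered. The estimator $\hat\psi^{\rm NR}$ has only one resolution, and for it we set $k_1=k_2$.

## 3. Main results

Define

$$\mathrm{Bias}^*=\sup_{\mathbb P\in\mathcal P}\big|\mathbb E\hat\psi-\psi(\mathbb P)\big|,\qquad \mathrm{Var}^*=\sup_{\mathbb P\in\mathcal P}\operatorname{Var}(\hat\psi).$$

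Let $k_*=k_{\max}$ for $\hat\psi^{\rm IF}$, and let $k_*=k_{\min}$ for the other three estimators. In every case the bias has an approximation part of order $k_*^{-s}$. Any further bias comes from using one observation in more than one role. All statements below hold for all $n\ge3$ and all resolutions.

### 3.1. Double sample splitting

**Theorem 1.** *Under double sample splitting, the following hold.*

1. *For $\hat\psi^{\rm INT}$,*
$$\mathrm{Bias}^*\asymp k_*^{-s},\qquad \mathrm{Var}^*\lesssim\frac{1+\lambda}{n}.$$
2. *For $\hat\psi^{\rm MC}$ and $\hat\psi^{\rm IF}$,*
$$\mathrm{Bias}^*\asymp k_*^{-s},\qquad \mathrm{Var}^*\lesssim\frac{(1+\lambda)(1+\Lambda)}{n}.$$
3. *There is a law $\mathbb P^*\in\mathcal P$, not depending on $n,k_1,k_2$, under which both $\hat\psi^{\rm MC}$ and $\hat\psi^{\rm IF}$ satisfy*
$$\big|\mathbb E\hat\psi-\psi(\mathbb P^*)\big|\gtrsim k_*^{-s},\qquad \operatorname{Var}(\hat\psi)\gtrsim\frac{k_1k_2}{n^3}.$$

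This contains Theorem 1 of [9].

### 3.2. Single sample splitting

**Theorem 2.** *Under single sample splitting, the following hold.*

1. *For $\hat\psi^{\rm INT}$,*
$$\mathrm{Bias}^*\asymp k_*^{-s}+\lambda,\qquad \mathrm{Var}^*\lesssim\frac{(1+\lambda)^2}{n}.$$
2. *For $\hat\psi^{\rm MC}$ and $\hat\psi^{\rm IF}$,*
$$\mathrm{Bias}^*\asymp k_*^{-s}+\lambda,\qquad \mathrm{Var}^*\lesssim\frac{(1+\lambda)^2(1+\Lambda)}{n}.$$
3. *For $\hat\psi^{\rm NR}$,*
$$\mathrm{Bias}^*\asymp k_*^{-s},\qquad \mathrm{Var}^*\lesssim\frac{1+\lambda}{n}.$$

Since $(1+\lambda)^2(1+\Lambda)\asymp1+\Lambda+\lambda\Lambda+\lambda^2\Lambda$, these are Theorems 2 and 3 of [9].

### 3.3. No sample splitting

**Theorem 3.** *Without sample splitting, the following hold.*

1. *For $\hat\psi^{\rm INT}$ and $\hat\psi^{\rm NR}$,*
$$\mathrm{Bias}^*\asymp k_*^{-s}+\lambda,\qquad \mathrm{Var}^*\lesssim\frac{(1+\lambda)^2}{n}.$$
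2. *For $\hat\psi^{\rm MC}$ and $\hat\psi^{\rm IF}$,*
$$\mathrm{Bias}^*\asymp k_*^{-s}+\Lambda+\lambda\Lambda,\qquad \mathrm{Var}^*\lesssim\frac{(1+\lambda)^2(1+\Lambda)^2}{n}.$$

Here $(1+\lambda)^2(1+\Lambda)^2\asymp1+\Lambda+\Lambda^2+\lambda\Lambda^2+\lambda^2\Lambda^2$, and $\lambda\Lambda$ is negligible next to $\Lambda$ when $k_1,k_2\ll n$. Thus Theorem 3 contains Theorems 4 and 5 of [9]. The bias bound for unrestricted resolutions was anticipated in Remark 12 of that paper.

### 3.4. Comparison with existing results

**McGrath and Mukherjee [9].** Theirs is the only earlier proof of the full set of bounds that we know. We keep their use of Parseval's identity for the approximation bias. We also keep their two kinds of test functions: constants, and series whose wavelet coefficients are all as large as the Hölder condition permits. The main change is in the variance analysis, where Lemma 1 below replaces their case analysis and kernel moment estimates.

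**Newey and Robins [10] and McClean et al. [8].** The separation of own-observation bias from nonlinearity bias, and the use of double splitting to remove both, come from [10]. Cattaneo and Jansson [2] study the same effects for average density estimators. McClean et al. give a general error expansion for the first-order estimator with double splitting and apply it to several smoothers, including wavelets. Their argument gives upper bounds and uses the independence of the three folds.

**Liu et al. [7].** The closest method to our variance argument is the graph-counting lemma of [7, Lemma 3], developed for higher-order influence functions. It bounds an expected product of projection kernels by integrating along a spanning forest and taking suprema on the other edges. Such arguments are also familiar from random geometric graphs [11]. Lemma 1 uses the same two kernel estimates, but applies them to an entire sum over one index, so that coincidence patterns need not be classified.

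The remaining tools are classical. They are the Efron–Stein inequality [4] and the orthogonality underlying the Hoeffding decomposition [6].

## 4. Discussion

The product form of the variance bounds shows what sample splitting does. A second moment contains two copies of each kernel, and each copy contributes a factor $1+k/n$. For the Monte Carlo and first-order estimators, evaluating on a separate fold removes one factor $1+\Lambda$. Fitting $p$ and $b$ on separate folds then removes one factor $1+\lambda$.

The tuning rules in [9] come from balancing these bounds, and we do not repeat them. Appendix C shows that the upper bounds persist under the weaker moment conditions and the known nonuniform densities allowed there. We do not treat the supplementary results of [9] on an estimated covariate density.

## Appendix A. Wavelet bases and Hölder spaces

As in [9], we use a tensor-product Cohen–Daubechies–Vial basis on $[0,1]^d$ [3], with regularity exceeding the smoothness indices under consideration. Let $\ell_0\ge1$ be its coarsest level and $\mathcal W_\ell$ its set of wavelets at level $\ell$. Resolutions have the form $k=2^{Ld}$ with $L\ge\ell_0$, so $k\ge2$. We use the following standard properties [5, Section 4.3].

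- **(P1)** The spaces $V_k$ are nested, contain the constants, and have dimension $k$. The scaling functions at level $L$ form an orthonormal basis of $V_k$, and $\bigcup_{\ell\ge L}\mathcal W_\ell$ is an orthonormal basis of $V_k^\perp$. Moreover, $|\mathcal W_\ell|\asymp2^{\ell d}$.
- **(P2)** The scaling functions and wavelets at level $\ell$ are continuous and bounded by $O(2^{\ell d/2})$. Their supports have volume $O(2^{-\ell d})$, and each point lies in $O(1)$ of these supports.

The ball $H(t,M)$ consists of the continuous functions $h$ for which

$$\|h\|_{(t)}:=2^{\ell_0(t+d/2)}\max_\Phi|\langle h,\Phi\rangle|+\sup_{\ell\ge\ell_0}\max_{\Psi\in\mathcal W_\ell}2^{\ell(t+d/2)}|\langle h,\Psi\rangle|\le M,$$

where $\Phi$ ranges over the scaling functions at level $\ell_0$.

By (P2), the symmetric kernel $K_k$ is $O(k)$, and $K_k(x,\cdot)$ vanishes outside a set of volume $O(1/k)$. Hence

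$$\sup_{x,y}|K_k(x,y)|\lesssim k,\qquad \sup_x\int|K_k(x,y)|\,dy\lesssim1. \tag{2}$$

By (P1),

$$\int K_k(x,z)K_{k'}(z,y)\,dz=K_{k\wedge k'}(x,y),\qquad \int K_k(x,x)\,dx=k. \tag{3}$$

Since $\Pi_k1=1$, the Cauchy–Schwarz inequality gives

$$1=\Big(\int K_k(x,y)\,dy\Big)^2\lesssim\frac1k\int K_k(x,y)^2\,dy=\frac{K_k(x,x)}{k}.$$

Thus $K_k(x,x)\asymp k$ uniformly in $x$, and

$$J:=\int K_{k_1}(x,x)K_{k_2}(x,x)\,dx\asymp k_1k_2. \tag{4}$$

Finally, Parseval's identity gives

$$T_k:=\langle p,b-\Pi_kb\rangle=\sum_{\ell\ge L}\sum_{\Psi\in\mathcal W_\ell}\langle p,\Psi\rangle\langle b,\Psi\rangle .$$

Level $\ell$ contributes at most a constant times $\|p\|_{(\alpha)}\|b\|_{(\beta)}2^{-\ell(\alpha+\beta)}$ in absolute value. Therefore

$$|T_k|\lesssim\|p\|_{(\alpha)}\|b\|_{(\beta)}\,k^{-s}. \tag{5}$$

## Appendix B. Proof of Theorems 1–3

For folds $D,D'$, define

$$Q_k(D,D')=\frac1{n^2}\sum_{i\in D,\ j\in D'}A_iY_jK_k(X_i,X_j),$$

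$$W=\frac1{n^3}\sum_{i\in D_p,\ q\in D_e,\ j\in D_b}A_iY_jK_{k_1}(X_i,X_q)K_{k_2}(X_q,X_j).$$

Expanding the estimators and using (3), we get

$$\begin{aligned}
\hat\psi^{\rm INT}&=S-Q_{k_{\min}}(D_p,D_b), &\qquad \hat\psi^{\rm MC}&=S-W,\\
\hat\psi^{\rm NR}&=S-Q_{k_2}(D_e,D_b), &\qquad \hat\psi^{\rm IF}&=S-Q_{k_1}(D_p,D_e)-Q_{k_2}(D_e,D_b)+W.
\end{aligned}\tag{6}$$

Each bias claim has the form $\mathrm{Bias}^*\asymp k_*^{-s}+\rho$, where $\rho$ is $0$, $\lambda$ or $\Lambda+\lambda\Lambda$. Below, $\rho$ denotes the value stated for the estimator and scheme in question.

### B.1. Proof of the upper bounds

**Bounding the bias.** Put

$$g(x)=\mathbb E[AY\mid X=x],\qquad \theta_k=\langle p,\Pi_kb\rangle,\qquad e_k=\int g(x)K_k(x,x)\,dx.$$

A summand of $Q_k$ has mean $\theta_k$ if $i\ne j$, and mean $e_k$ if $i=j$. Therefore

$$\mathbb EQ_k(D,D')=\theta_k+\mathbf 1\{D=D'\}\,\frac{e_k-\theta_k}{n}. \tag{7}$$

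Abbreviate $\theta=\theta_{k_{\min}}$ and $e=e_{k_{\min}}$. By (3), a summand of $W$ has mean $\theta$ if $i,q,j$ are distinct, and mean $e$ if $i=j\ne q$. In the cases $i=q\ne j$, $j=q\ne i$ and $i=q=j$, its mean is, respectively,

$$e'=\int p\,(\Pi_{k_2}b)\,K_{k_1}(x,x)\,dx,\qquad e''=\int b\,(\Pi_{k_1}p)\,K_{k_2}(x,x)\,dx,$$

$$e'''=\int g\,K_{k_1}(x,x)K_{k_2}(x,x)\,dx.$$

Counting the triples gives

$$\mathbb EW-\theta=\begin{cases}
0,&\text{double splitting},\\[2pt]
\dfrac{e-\theta}{n},&\text{single splitting},\\[6pt]
\dfrac{n-1}{n^2}(e+e'+e''-3\theta)+\dfrac{e'''-\theta}{n^2},&\text{no splitting}.
\end{cases}\tag{8}$$

By (2),

$$|\theta_k|\lesssim1,\qquad |e_k|\lesssim k,\qquad |e'|+|e''|\lesssim k_{\max},\qquad |e'''|\lesssim k_1k_2.$$

Also $\mathbb ES-\psi(\mathbb P)=\langle p,b\rangle=\theta_k+T_k$ for every $k$, and $\theta_{k_1}+\theta_{k_2}-\theta=\theta_{k_{\max}}$. Substituting (7) and (8) into (6), we obtain in every case

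$$\mathbb E\hat\psi-\psi(\mathbb P)=T_{k_*}+O(\rho). \tag{9}$$

Together with (5), this proves all the bias upper bounds.

**Bounding the variance.** We need one estimate.

**Lemma 1.** *Let $I$ be a set of at most four indices, let $u\in I$, and let $D$ be a fold. Then*

$$\mathbb E\Big[\frac1n\sum_{v\in D}|K_k(X_u,X_v)|\ \Big|\ (X_w)_{w\in I}\Big]\lesssim\begin{cases}1,&I\cap D=\emptyset,\\ 1+k/n,&\text{otherwise}.\end{cases}$$

*Proof.* By (2), each kernel term with $v\notin I$ has conditional mean $O(1)$. Each of the at most four kernel terms with $v\in I$ is $O(k)$. ∎

Let $F$ be $Q_k(D,D')$ or $W$, and write

$$F=n^{-r}\sum_tw_t\kappa_t .$$

Here $t=(i,j)$ and $r=2$ for $Q_k$, while $t=(i,q,j)$ and $r=3$ for $W$. The weight is $w_t=A_iY_j$, and $\kappa_t$ is the product of the kernels joining neighbouring entries of $t$. Set

$$\mu=n^{-r}\sum_t\mathbb E|\kappa_t|,\qquad \Gamma=\begin{cases}1+k/n,&F=Q_k,\\ (1+\lambda)(1+\Lambda),&F=W.\end{cases}$$

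Fix a tuple $t$ and an index $u$ occurring in it. We claim that

$$\sum_{t'\ni u}\mathbb E|\kappa_t\kappa_{t'}|\lesssim n^{r-1}\,\Gamma\,\mathbb E|\kappa_t|. \tag{10}$$

There are at most three choices for a position of $t'$ holding $u$. Fix one, and sum out the other $r-1$ entries of $t'$ one at a time, working from the ends of the tuple towards that position. At each step, the entry being summed occurs in exactly one remaining kernel factor of $\kappa_{t'}$. Apply Lemma 1, with $I$ consisting of the entries of $t$ and the other remaining entries of $t'$. The step removes that kernel factor at a cost of $O(n(1+k'/n))$, where $k'$ is its resolution. Multiplying the costs proves (10).

The Efron–Stein inequality [1, Theorem 3.1] states that a square-integrable function $F$ of independent variables $O_u$ satisfies

$$\operatorname{Var}(F)\le\sum_u\mathbb E(F-F_u)^2$$

for any square-integrable $F_u$ that are functions of $(O_v)_{v\ne u}$. Take $F_u$ to be $F$ with all summands containing $u$ deleted. The weights are bounded and each $t$ contains at most three indices, so (10) gives

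$$\operatorname{Var}(F)\lesssim n^{-2r}\sum_t\sum_{u\in t}\sum_{t'\ni u}\mathbb E|\kappa_t\kappa_{t'}|\lesssim\frac{\Gamma\mu}{n}. \tag{11}$$

Lemma 1 also bounds $\mu$. For $Q_k(D,D')$, summing over $j$ gives

$$\mu\lesssim1+\mathbf 1\{D=D'\}\,k/n.$$

For $W$, first sum out the end index attached to the kernel of resolution $k_{\min}$. This costs $O(1)$ under double splitting and $O(1+\lambda)$ otherwise. Then sum out the other end index, with $I=\{q\}$. This costs $O(1)$ under double or single splitting and $O(1+\Lambda)$ otherwise. Consequently,

$$n\operatorname{Var}Q_k(D,D')\lesssim\begin{cases}1+k/n,&D\ne D',\\ (1+k/n)^2,&D=D',\end{cases}$$

$$n\operatorname{Var}W\lesssim\begin{cases}(1+\lambda)(1+\Lambda),&\text{double splitting},\\ (1+\lambda)^2(1+\Lambda),&\text{single splitting},\\ (1+\lambda)^2(1+\Lambda)^2,&\text{no splitting}.\end{cases}$$

Each estimator in (6) has at most four terms, and $\operatorname{Var}(S)\lesssim1/n$. For $\hat\psi^{\rm IF}$, the bounds for the two $Q$ terms are no larger than the bound for $W$. All the variance upper bounds follow.

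### B.2. Proof of the lower bounds

Let $X$ be uniform, and let $\xi,\eta$ be uniform signs, with $X,\xi,\eta$ independent. We use one law with rough regression functions and a family of laws with constant ones.

Define $\mathbb P^*$ by $A=p(X)+\sigma\xi$ and $Y=b(X)+\sigma\eta$, where

$$p=c_0+\sigma\sum_{\ell\ge\ell_0}2^{-\ell(\alpha+d/2)}\sum_{\Psi\in\mathcal W_\ell}\Psi,\qquad b=c_0+\sigma\sum_{\ell\ge\ell_0}2^{-\ell(\beta+d/2)}\sum_{\Psi\in\mathcal W_\ell}\Psi .$$

Both series converge uniformly by (P2). By (1), $\mathbb P^*\in\mathcal P$ for a sufficiently small fixed $\sigma>0$. Under this law,

$$T_k=\sigma^2\sum_{\ell\ge L}|\mathcal W_\ell|\,2^{-\ell(\alpha+\beta+d)}\asymp k^{-s}. \tag{12}$$

**Bounding the bias.** When $\rho=0$, (9) and (12) give the required lower bound at $\mathbb P^*$. In general they give

$$k_*^{-s}\lesssim\mathrm{Bias}^*+\rho.$$

It therefore remains to prove $\mathrm{Bias}^*\gtrsim\rho$.

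Take $A=c+\sigma\xi$ and $Y=c+\tau\xi$, with $c$ near $c_0$ and $|\tau|\le\sigma$. These laws belong to $\mathcal P$, after decreasing $\sigma$ if necessary. They have $p=b=c$ and constant $g=c^2+\sigma\tau$. By (3) and (4),

$$T_k=0,\quad \theta_k=c^2,\quad e_k=gk,\quad e'=c^2k_1,\quad e''=c^2k_2,\quad e'''=gJ.$$

By (7) and (8), the bias is thus a linear form $Uc^2+U'g$, with $U,U'$ not depending on the law. As $c$ and $\tau$ vary, the pairs $(c^2,g)$ cover a fixed square in the plane. Hence

$$\mathrm{Bias}^*\gtrsim|U|+|U'|. \tag{13}$$

In every case with $\rho=\lambda$, the bias equals $\pm(gk_{\min}-c^2)/n$. So $|U'|=\lambda$, as required.

The remaining cases are $\hat\psi^{\rm MC}$ and $\hat\psi^{\rm IF}$ without splitting. Here (8) reads $\mathbb EW-c^2=U_0c^2+U_0'g$, with

$$U_0=\frac{(n-1)(k_1+k_2-3)-1}{n^2},\qquad U_0'=\frac{(n-1)k_{\min}+J}{n^2}.$$

By (6) and (7),

$$(U,U')=\begin{cases}(-U_0,\ -U_0')&\text{for }\hat\psi^{\rm MC},\\ (U_0+2/n,\ \ U_0'-\lambda-\Lambda)&\text{for }\hat\psi^{\rm IF}.\end{cases}$$

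Since $k_1,k_2\ge2$ and $n\ge3$, we have $U_0\ge(n-2)(k_{\max}-1)/n^2\ge\Lambda/6$. In both cases, therefore,

$$|U|\ge\Lambda/6,\qquad |U'|\ge J/n^2-2\Lambda.$$

Now (4) and (13) give $\mathrm{Bias}^*\gtrsim\Lambda+\lambda\Lambda$.

**Bounding the variance.** Work under $\mathbb P^*$ with double splitting, and let $\hat\psi$ be $\hat\psi^{\rm MC}$ or $\hat\psi^{\rm IF}$. Let $\mathcal X$ denote all the covariates. Given $\mathcal X$, the variables $\xi_i\eta_j$ with $i\in D_p$ and $j\in D_b$ are centred and orthonormal. Moreover,

$$\mathbb E[A_{i'}Y_{j'}\xi_i\eta_j\mid\mathcal X]=\sigma^2\,\mathbf 1\{(i',j')=(i,j)\}.$$

Among the terms in (6), only $W$ contains the product $A_iY_j$. Hence

$$\mathbb E[\hat\psi\,\xi_i\eta_j\mid\mathcal X]=\pm\frac{\sigma^2}{n^3}\sum_{q\in D_e}Z_q,\qquad Z_q=K_{k_1}(X_i,X_q)K_{k_2}(X_q,X_j). \tag{14}$$

The $Z_q$ are i.i.d. given $(X_i,X_j)$, so $\mathbb E[Z_qZ_{q'}]\ge0$ for $q\ne q'$. Integrating out $X_i$ and $X_j$ with (3) gives $\mathbb EZ_q^2=J$. Bessel's inequality, applied to the $n^2$ pairs $(i,j)$, now yields

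$$\operatorname{Var}(\hat\psi)\ge\mathbb E\operatorname{Var}(\hat\psi\mid\mathcal X)\ge n^2\cdot\frac{\sigma^4}{n^6}\cdot nJ\asymp\frac{k_1k_2}{n^3}. \tag{15}$$

This completes the proof of Theorems 1–3. ∎

## Appendix C. Extensions

### C.1. Unbounded outcomes

Suppose that $\mathbb E[A^4\mid X]$ and $\mathbb E[Y^4\mid X]$ are uniformly bounded, in place of $A$ and $Y$ themselves. Then $p,b,g$ are bounded and $\operatorname{Var}(S)\lesssim1/n$. Hölder's inequality gives $\mathbb E[|w_tw_{t'}|\mid\mathcal X]\lesssim1$, which is all that (11) requires. The proof is otherwise unchanged.

### C.2. Known covariate density

Let $X$ have a known density $f\in H(\gamma,M)$, bounded above and away from zero, with $\gamma\ge\alpha\vee\beta$. Following [9], divide each summand of $\hat p$ and $\hat b$ by $f$ at its own observation, and use $\int\hat p\,\hat b\,f$ in $\hat\psi^{\rm INT}$.

**Proposition 1.** *All the upper bounds of Theorems 1–3 hold in this setting.*

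*Proof.* The representation (6) holds with two changes. Bounded factors $1/f$ enter the weights, and in $\hat\psi^{\rm INT}$ the kernel $K_{k_{\min}}$ becomes

$$\tilde K(x,y)=\int K_{k_1}(x,z)K_{k_2}(z,y)f(z)\,dz.$$

By (2), $|\tilde K|\lesssim k_{\min}$, and the integral of $|\tilde K|$ in either variable is $O(1)$. Lemma 1 uses only these properties and the boundedness of the density. The variance bounds follow as before.

By (2), the means of the summands retain the bounds stated after (8). Thus (9) holds with $T_{k_*}$ replaced by the bias computed from tuples with distinct indices. Writing $\bar p=p-\Pi_{k_1}p$ and $\bar b=b-\Pi_{k_2}b$, this term is

$$\begin{cases}
\langle\bar p,fb\rangle+\langle\bar b,f\,\Pi_{k_1}p\rangle&\text{for }\hat\psi^{\rm INT}\text{ and }\hat\psi^{\rm MC},\\
\langle\bar b,fp\rangle&\text{for }\hat\psi^{\rm NR},\\
\langle\bar p,f\bar b\rangle=\langle\bar b,f\bar p\rangle&\text{for }\hat\psi^{\rm IF}.
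\end{cases}$$

Deleting wavelet coefficients does not increase $\|\cdot\|_{(t)}$. The Hölder–Zygmund spaces are also multiplication algebras: $\|fh\|_{(t)}\lesssim\|f\|_{(t)}\|h\|_{(t)}$ for $t>0$ [12, Section 2.8.3]. Hence (5) bounds each pairing with first argument $\bar p$ by $O(k_1^{-s})$, and each pairing with first argument $\bar b$ by $O(k_2^{-s})$. For $\hat\psi^{\rm IF}$ we take the smaller bound. In every case the result is $O(k_*^{-s})$. ∎

### C.3. Cross-fitting

Return to the model $\mathcal P$. The double-split estimator $\hat\psi^{\rm MC}$ uses $m=3$ or $m=4$ folds, depending on the fold chosen for $S$. Its cross-fit version is its average over all $m!$ permutations of the folds.

**Proposition 2.** *Parts 2 and 3 of Theorem 1 hold for the cross-fit version of $\hat\psi^{\rm MC}$. If $s<1/2$, its worst-case mean squared error, minimized over $k_1,k_2$, is of order $n^{-3s/(1+s)}$.*

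*Proof.* Averaging leaves the bias unchanged and does not increase the variance. For the lower bound, fix distinct folds $D,D'$ and take $i\in D$, $j\in D'$. Only permutations with $(D_p,D_b)=(D,D')$ contain $A_iY_j$. The right side of (14) therefore becomes

$$-\frac{\sigma^2}{m(m-1)(m-2)\,n^3}\sum_{q\notin D\cup D'}Z_q,$$

and (15) holds with a different constant.

The mean squared error at $\mathbb P^*$ is consequently at least a constant times

$$k_{\min}^{-2s}+\frac{k_{\min}^2}{n^3}\gtrsim n^{-3s/(1+s)}.$$

When $s<1/2$, the choice $k_1=k_2\asymp n^{3/(2+2s)}$ has $\lambda\gtrsim1$, and the upper bounds show that it attains this rate. ∎
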